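# The continuum limit of near critical preferential attachment networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the shape of the large percolation clusters of a preferential attachment network at the moment when its giant component forms. For affine attachment with power law exponent $\tau>3$, distances in these clusters are of order $(\log n)^3$. For $\tau=3$, which includes the Barabási–Albert model, they are of order $\log n$. After an explicit rescaling, the clusters converge as metric measure spaces to continuum random graphs whose parameters are fixed by the early history of the network. Unlike the limits for Erdős–Rényi graphs and for rank-one models with $3<\tau<4$, these spaces are almost surely not compact. The proofs follow a distance-weighted susceptibility up to its blow-up time, and then use the limit theorem for rank-one graphs of [BHS18].

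## 1 Introduction and main results

### 1.1 Introduction

For many static random graphs the birth of the giant component is understood geometrically. In the critical window of the Erdős–Rényi graph the large components have order $n^{2/3}$ vertices [Ald97]. With distances divided by $n^{1/3}$, they converge to compact random metric spaces [ABG12]. Rank-one and configuration models with power law exponent $3<\tau<4$ have different compact limits, with distances of order $n^{(\tau-3)/(\tau-1)}$ [BHS18, BDHS20].

Preferential attachment networks behave differently. Eckhoff, Mörters and Ortgiese [EMO18] proved that for $\tau>3$ the giant percolation cluster has density $\exp(-(c+o(1))/\sqrt{p-p_c})$. Earlier, Riordan [Rio05] had found the density $\exp(-(c+o(1))/p)$ for $\tau=3$.

More recent work concerns component sizes in finite graphs. Banerjee, Bhamidi, van der Hofstad and Ray [BBHR25] treat subcritical uniform attachment. For a model with independent edges, Jorritsma, Maillard and Mörters [JMM25] show that the largest component has order $\sqrt n/\log n$ in a window of width $(\log n)^{-2}$ around $p_c$. They anticipate a second window, of unknown width, at its upper end. Mörters and Schätze [MS26] study the same model for $2<\tau<3$, and note that $\tau=3$ is not covered by the rank-one literature. None of these papers gives a scaling limit for the metric structure of the clusters.

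Here we obtain such a limit for every $\tau\ge3$, in the window where the giant forms. It holds for attachment by degree, with fixed or random outdegree, and for the model of [JMM25]. Three features distinguish it from the static results above. Distances are polylogarithmic. The parameters of the limit are read off from the clusters of the oldest vertices. The limit spaces are not compact.

The quadratic equation for the susceptibility of a growing graph goes back to [CHKNS01, DMS01], and is used rigorously in [BBHR25]. The idea of freezing the components shortly before the window and treating them as vertices ("blobs") of a rank-one graph is due to Bhamidi, Broutin, Sen and Wang [BBSW14]; see also [BDHS20]. Those papers require bounds on the diameters of the blobs, which we do not have.

Instead we give a pair of vertices at distance $d$ the weight $z^d$. The resulting susceptibility approximately solves the same Riccati equation as the ordinary one, with $p$ replaced by $pz$. We show that the two solutions acquire the same random time shift. Their difference therefore gives the Laplace transform of distances in the blobs, precisely enough for a law of large numbers along paths.

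### 1.2 Statement of results

We consider three sequences $(\mathsf G_n)$ of graphs on $[n]=\{1,\dots,n\}$. In each, vertex $v$ has a weight $w_n(v)$, and we write $W(A)=\sum_{v\in A}w_n(v)$. Always $0\le\gamma\le\frac12$, and $\tau=1+1/\gamma$.

**(A) Bernoulli attachment** [DM13, EMO18]. Let $0<\beta\le1$ and $w_n(v)=\gamma\,\mathrm{indeg}_n(v)+\beta$. Vertex $n+1$ connects to each $v\le n$ independently with probability $w_n(v)/n$.

**(B) Fixed outdegree.** Let $m\ge2$ and $\delta\ge0$, and let $\mathsf G_1$ be one vertex with $m$ loops. Each new vertex sends $m$ edges to older vertices, chosen with probability proportional to degree plus $\delta$. The degrees may or may not be updated between these $m$ choices. Put
$$\gamma=\frac m{2m+\delta},\qquad \beta=\gamma(m+\delta),\qquad w_n(v)=\gamma(\deg_n(v)+\delta).$$
Uniform attachment is included, with $\gamma=0$ and $w_n(v)=\beta=m$.

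**(C) Attachment by age** [JMM25]. The edges $\{v,n\}$, $v<n$, are present independently with probability $v^{-\gamma}n^{\gamma-1}$. Put $w_n(v)=(n/v)^\gamma$ and $\beta=1$.

Let $\vartheta=1-1/m$ in (B) and $\vartheta=1$ otherwise. Let $\gamma_0=0$ in (C) and $\gamma_0=\gamma$ otherwise. Define
$$a=\beta(\beta+\gamma_0),\qquad r=\sqrt{\vartheta a},\qquad p_c=\frac{\frac12-\gamma}{\beta+r},\qquad b_c=rp_c .$$
The graph $\mathsf G_n(p)$ retains each edge independently with probability $p$, and $d$ is its graph distance. The percolation threshold is $p_c$ [DM13, HHR23, JMM25], and we assume $p_c<1$. For $p>p_c$ put
$$\Psi_p(y)=\vartheta p^2y^2-(1-2\gamma-2\beta p)y+a,\qquad T(p)=\int_0^\infty\frac{dy}{\Psi_p(y)} .$$
The window consists of the sequences $p_n>p_c$ with
$$\log n-T(p_n)\to t\in\mathbb R. \tag{1.1}$$
Explicitly, (1.1) and the corresponding distance scale $L_n$ are as follows. If $\gamma<\frac12$,
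$$p_n=p_c+\frac{\pi^2}{(1-2\gamma)\,r\,(\log n-t+1/b_c+o(1))^2},\qquad L_n=\frac{(1-2\gamma)b_c}{2\pi^2}(\log n)^3 .$$
If $\gamma=\frac12$,
$$p_n=\frac{T(1)}{\log n-t+o(1)},\qquad L_n=\log n .$$

To describe the limit, let $c\in\ell^3\setminus\ell^2$ be nonnegative and decreasing, and let $h\in\mathbb R$. Take independent exponential variables $E_j$ of rates $c_j$. Let $X(c,h)=(X_1\ge X_2\ge\cdots)$ be the lengths of the excursions above the running minimum of
$$s\mapsto hs+\sum_jc_j\big(\mathbf 1\{E_j\le s\}-c_js\big).$$
Bhamidi, van der Hofstad and Sen [BHS18, Section 2] associate a metric probability space $\mathcal M_i(c,h)$ with the $i$th excursion. One starts from the inhomogeneous continuum random tree whose parameter is the $\ell^2$-normalised vector of jumps in this excursion. One then changes its law by a density, identifies finitely many pairs of points, and multiplies the metric by a constant. Theorem 2.4 below characterises the law of $\mathcal M(c,h)=(\mathcal M_i(c,h))_{i\ge1}$.

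We use the product Gromov-weak topology. Convergence in distribution then means that the distances between finitely many independent samples, from each of finitely many of the spaces, converge jointly in distribution [GPW09, Löh13].

**Theorem 1.1.** *In each of the models (A)–(C) there are a random sequence $\xi\in\ell^3\setminus\ell^2$ and a real random variable $\zeta$ with the following property. Assume (1.1). Let $\mathsf C_{n,i}$ be the $i$th largest component of $\mathsf G_n(p_n)$, with the uniform distribution on its vertices. Then*
$$\big((\mathsf C_{n,i},\,d/L_n)\big)_{i\ge1}\ \longrightarrow\ \mathcal M(\xi^\downarrow,\,t+\zeta)$$
*in distribution in the product Gromov-weak topology. Here $\xi^\downarrow$ is the decreasing rearrangement of $\xi$, and the limit is sampled conditionally on $(\xi,\zeta)$.*

The parameters are almost sure limits in the graphs $\mathsf G_n(p_c)$. If $C_n(v)$ is the component of $v$, and $C$ runs over all components, then
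$$\xi_v=\lim_{n\to\infty}\frac{1+b_c\log n}{\sqrt{an}}\,W(C_n(v))\,\mathbf 1\{v=\min C_n(v)\}, \tag{1.2}$$
$$\zeta=\lim_{n\to\infty}\frac{(1+b_c\log n)^2}{a}\Big(\frac1n\sum_CW(C)(W(C)+\gamma_0)-\frac{a\log n}{1+b_c\log n}\Big). \tag{1.3}$$

The second result shows that Gromov–Hausdorff convergence fails.

**Theorem 1.2.** *Almost surely, the measure on each space $\mathcal M_i(\xi^\downarrow,t+\zeta)$ has non-compact support. Consequently no subsequence of $(\mathsf C_{n,i},d/L_n)$ converges in distribution in the Gromov–Hausdorff topology on compact spaces.*

For $\tau=3$ the parameters are functions of the degrees alone.

**Corollary 1.3** (Barabási–Albert model)**.** *In model (B) with $\delta=0$, let*
$$p_n=\frac1{\log n-t}\log\frac{m+1}{m-1}.$$
*The components of $\mathsf G_n(p_n)$, with distances divided by $\log n$, converge to $\mathcal M(\xi^\downarrow,t+\zeta)$, where*
$$\xi_v=\lim_{n\to\infty}\frac{\deg_n(v)}{\sqrt{m(m+1)n}},\qquad \zeta=\lim_{n\to\infty}\Big(\sum_{v\le n}\frac{\deg_n(v)(\deg_n(v)+1)}{m(m+1)n}-\log n\Big).$$

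**Remark 1.4.** The proof also shows that the components $\mathsf C_{n,i}$ have order $\sqrt n$ vertices. This fits the densities of [EMO18, Rio05], which for affine rules take the form $e^{-(1+o(1))T(p)/2}$. In model (C) with $\gamma<\frac12$, (1.1) is the second window anticipated in [JMM25]. We do not treat the nonlinear concave rules allowed in [EMO18].

We write $A\lesssim B$ or $A=O(B)$ for bounds that are uniform in $n$ and $p$, and $O_+(B)$ for a nonnegative term of this kind. The exponent $c_0$ is an absolute constant that may change from line to line.

Section 2 collects the tools. Section 3 follows the network until shortly before the window. Section 4 crosses the window and proves Theorem 1.1. Theorem 1.2 and Corollary 1.3 are proved in Section 5. The appendix contains the one-step moment calculations.

## 2 Proofs: General preparations

Throughout, $p\in[p_c,p_0]$ with $p_0$ sufficiently close to $p_c$. We write $T=T(p)$, with $T(p_c)=\infty$, and
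$$q=\vartheta p^2,\qquad b=\tfrac12-\gamma-\beta p,\qquad \omega^2=qa-b^2 .$$
The number $\omega^2$ may be negative when $\gamma=\frac12$. Let $L$ be given by the formula for $L_n$ with $T$ in place of $\log n$. In Sections 2 and 3, $t$ denotes a running time variable.

### 2.1 The Riccati equation

Let $\bar y=\bar y_p$ solve $\bar y'=\Psi_p(\bar y)$ on $[0,T)$ with $\bar y(0)=0$. Put $\psi=\psi_p=\bar y'$ and $\bar D=q\bar y-b$. Then
$$\bar D'=q\psi=\bar D^2+\omega^2,\qquad \psi'=2\bar D\psi. \tag{2.1}$$
The function $T$ is continuous and strictly decreasing on $(p_c,1]$. For $p>p_c$ and $\lambda\ge0$ define $p_\lambda$ and $z_\lambda$ by
$$T(p_\lambda)=T(p)+\lambda,\qquad z_\lambda=p_\lambda/p .$$
For $p=p_c$ we only use $\lambda=0$, with $z_0=1$. Constants may depend on $\lambda$.

**Lemma 2.1.**

1. *On $[0,T-\frac14]$ we have $|\bar D|+q\psi\lesssim1$, $\ \bar y+\psi+1/\psi\lesssim(1+t)^2$, and $\psi_{p_\lambda}\asymp\psi$.*
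2. *As $p\downarrow p_c$ we have $\bar D(T-s)\to1/s$ and $q\psi(T-s)\to1/s^2$, locally uniformly in $s>0$. If $t\to\infty$ and $T-t\to\infty$, then $\bar D(t)\to0$ and $q\psi(t)\to0$.*
3. *As $p\downarrow p_c$ we have $-L\log z_\lambda\to\lambda$. Moreover $1/q\lesssim T^2$.*

*Proof.* For $p=p_c$ the solution is $\bar y(t)=at/(1+b_ct)$. For $p>p_c$, (2.1) gives
$$\bar D(T-s)=\omega\cot(\omega s),\qquad q\psi(T-s)=\omega^2/\sin^2(\omega s),$$
and $\omega\to0$ as $p\downarrow p_c$.

Let $\gamma<\frac12$. Then $\omega^2=(1-2\gamma)r(p-p_c)+O((p-p_c)^2)$, and $\bar D(0)=-b$ gives $\omega T=\pi-\arctan(\omega/b)$. Hence
$$T=\frac\pi\omega-\frac1b+O(\omega^2),\qquad -pT'(p)\sim L,\qquad \psi(t)\asymp(1+t)^{-2}+(T-t)^{-2}.$$

Let $\gamma=\frac12$. Then $\bar y_p(t)=\bar y_1(pt)/p$, so that
$$T=T(1)/p,\qquad -pT'(p)=L,\qquad \psi(t)\asymp(1-t/T)^{-2}.$$
All assertions, and the explicit forms of (1.1), follow from these formulas. ∎

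### 2.2 One-step estimates

Let $\mathcal F_n$ be generated by $\mathsf G_n$ and $\mathsf G_n(p)$, with conditional expectation $\mathbb E_n$. For an adapted process $X$ write
$$\Delta X=X_{n+1}-X_n,\qquad \mathbf dX=n\,\mathbb E_n\Delta X,\qquad \mathbf vX=n\,\mathbb E_n(\Delta X)^2 .$$
Up to a stopping time, $X$ moves by at most $\sum|\mathbf dX|/n$ plus a martingale. By Doob's inequality, the maximum of this martingale has second moment at most $4\,\mathbb E\sum\mathbf vX/n$.

Fix $N\ge0$. A component of $\mathsf G_n(p)$ is *$N$-old* if it meets $[N]$, and *$N$-young* otherwise. In this subsection, sums over $C$ run over the $N$-young components. For $0<z\le1$ define
$$y(z)=\frac1n\sum_C\Big(\sum_{u,v\in C}w_n(u)w_n(v)z^{d(u,v)}+\gamma_0W(C)\Big),$$
and put
$$y=y(1),\qquad D=qy-b,\qquad k=n^{-3/2}\sum_CW(C)^3 .$$
Let $\mathsf o$ be $n^{-1/2}$ times the total weight of the $N$-old components.

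We also use additive set functions $U=\alpha|\cdot|+\alpha'W$ with bounded coefficients. For these put
$$\langle U\rangle=\frac1n\sum_CW(C)(U(C)+\alpha'\gamma_0),\qquad c_U=\gamma\alpha'+p(\alpha+\alpha'\beta),\qquad \rho(U)=c_U+q\langle U\rangle .$$
Thus $\langle W\rangle=y$ and $\rho(W)=D+\frac12$. For a product $F$ of $j$ such functions let $[F]=n^{-j/2}\sum_CF(C)$. The error term is
$$\mathcal E=n^{-1/2}(1+y+k)^4 .$$

A superscript $\circ$ means that an increment is computed ignoring the edges from $n+1$ to old components. If such an edge is retained, the component of $n+1$ becomes old. We call the resulting decrease the *loss*.

**Lemma 2.2.**

(a) *The loss of $y(z)$ has conditional mean $O_+(q\mathsf ok+\mathsf o\mathcal E)/n$, and*
$$\mathbf d^\circ y(z)=\Psi_{pz}(y(z))+O(q[W^4]+\mathcal E),\qquad \mathbf v^\circ y(z)\lesssim qk^2+\mathcal E .$$
*For $z=1$, more precisely, $\mathbf d^\circ y=\Psi_p(y)-q[W^4]+O(\mathcal E)$.*

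(b) *If $N=0$, then $\mathbf v\langle U\rangle\lesssim qk[WU^2]+\mathcal E$ and*
$$\mathbf d\langle U\rangle=(D-\tfrac12)\langle U\rangle+c_Uy+\alpha\beta+\alpha'a-q[W^3U]+O(\mathcal E).$$

(c) *We have $\mathbf d[WU^2]\le(D-1)[WU^2]+2\rho(U)[W^2U]+O(\mathcal E)$. In particular $\mathbf dk\le3Dk+O(\mathcal E)$.*

(d) *Let $A\subset A'$ be $\mathcal F_n$-measurable sets of vertices in old components, and put $\mathsf o_A=W(A)/\sqrt n$. Let $R_A$ be the number of retained edges from $n+1$ to $A$. Let $I$ be an indicator with $R_A(2-R_{A'})\le I\le R_A$. If $I=1$, add to $A$ the vertex $n+1$ and the young components to which it has retained edges. Then, for $U=W$ or $U=|\cdot|$,*
$$\sqrt n\,\mathbb E_n\Delta U(A)=(\rho(U)+O(\mathcal E))\,\mathsf o_A-O_+(\mathsf o_A\mathsf o_{A'}\mathcal E),$$
$$\mathbb E_n(\Delta U(A))^2\lesssim q\,\mathsf o_Ak+\mathsf o_A(1+\mathsf o_A)\mathcal E .$$

The proof is in the appendix. We now normalise by the deterministic solution. Choose an *origin* $N_0\ge1$, let $t=\log(n/N_0)\in[0,T-1]$, and put
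$$Z_\lambda=\frac{y(z_\lambda)-\bar y_{p_\lambda}(t)}{\psi_{p_\lambda}(t)},\qquad \hat k=\frac k{\psi(t)^{3/2}},\qquad \hat{\mathsf o}=\frac{\mathsf o}{\psi(t)^{1/2}},\qquad \mathcal E'=\frac{(1+t)^{c_0}}{\sqrt n}.$$
We write $Z$ for $Z_\lambda$ with $\lambda=0$.

**Lemma 2.3.** *Suppose $Z\le K$ and $\hat k\le K$. With constants depending on $K$, the loss of $Z_\lambda$ has conditional mean $O_+((q\psi\hat k+\mathcal E')\hat{\mathsf o})/n$, and*
$$\mathbf d^\circ Z_\lambda=qz_\lambda^2\psi_{p_\lambda}Z_\lambda^2+O(q\psi\hat k^{4/3}+\mathcal E'),\qquad \mathbf v^\circ Z_\lambda\lesssim q\psi\hat k^2+\mathcal E',$$
$$\mathbf d\hat k\le3q\psi Z\hat k+O(\mathcal E'),$$
$$\mathbf d\hat{\mathsf o}=(q\psi Z+O(\mathcal E'))\hat{\mathsf o}-O_+(\hat{\mathsf o}^2\mathcal E'),\qquad \mathbf v\hat{\mathsf o}\lesssim q\psi\hat{\mathsf o}\hat k+\hat{\mathsf o}(1+\hat{\mathsf o})\mathcal E' .$$

*Proof.* By Lemma 2.1, $y$, $k$, $|Z_\lambda|$ and $\psi^{\pm1}$ are bounded by powers of $1+t$. By (2.1), one step increases $\bar y$ by $(1+O(1/n))\psi/n$ and multiplies $\psi$ by $1+2\bar D/n+O(n^{-2})$. Moreover
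$$\Psi_p(y)-\Psi_p(\bar y)=2\bar D(y-\bar y)+q(y-\bar y)^2,\qquad D-\bar D=q\psi Z,$$
and the same formulas hold for $p_\lambda$. Insert them into Lemma 2.2(a), (c) and (d), using $[W^4]\le k^{4/3}$. In (d), take $A=A'$ to be the union of the old components. ∎

### 2.3 Rank-one graphs

For a nonnegative vector $x$, let $\mathcal G(x,s)$ have independent edges $\{u,v\}$ with probabilities $1-e^{-sx_ux_v}$. The mass of a component is the sum of its $x_v$. Write $\sigma_j=\sum_vx_v^j$.

**Theorem 2.4** ([AL98, Proposition 7], [BHS18, Theorem 1.8])**.** *Consider a sequence of finite vectors $x$ such that $\sigma_2\to0$ and $x^\downarrow/\sigma_2\to c$ in $\ell^3$, where $c\notin\ell^2$. Let $h\in\mathbb R$.*

*The ordered component masses of $\mathcal G(x,1/\sigma_2+h)$ converge in distribution in $\ell^2$ to $X(c,h)$. The components in this order, with graph distance multiplied by $\sigma_2$ and probability measure proportional to $x$, converge in distribution to $\mathcal M(c,h)$ in the product Gromov-weak topology.*

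The next lemma lets us match components by rank.

**Lemma 2.5.** *Consider a sequence of random pairs of families of disjoint sets with masses, called fine and coarse. Suppose that each fine set lies in a coarse one, and that the sums of squared masses of the two families differ by $o(1)$ in probability. Suppose also that the ordered masses of one family converge in distribution in $\ell^2$ to $X(c,h)$, where $(c,h)$ may be random.*

*Then so do the masses of the other family. For each $i$, with probability tending to one, the $i$th fine set lies in the $i$th coarse set and carries all but $o(1)$ of its mass.*

*Proof.* Let $\varepsilon$ be the difference of the sums of squares. The ordered vectors are within $\sqrt\varepsilon$ of each other in $\ell^2$ [Ald97, Lemma 17]. If a fine set of mass $u$ lies in a coarse set of mass $u'$, then $2u(u'-u)\le\varepsilon$. It therefore suffices to show that the entries of $X(c,h)$ are almost surely positive and distinct.

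By [AL98, Theorem 2], they are distributed as the component masses of $\mathcal G(Y,1)$, where $Y$ has the law of $X(c,h-1)$. The excursions cover almost every time [AL98, Proposition 14], so $\sum Y_j=\infty$. This gives positivity.

Now delete a vertex $v$, and condition on the component masses $Y'_j$ of the remaining graph. The component of $v$ has mass $Y_v+\sum_jY_j'I_j$, with independent indicators $I_j$ of means $1-e^{-Y_vY'_j}$. These means tend to zero and have infinite sum. By Lévy's theorem on sums of independent discrete variables, the mass has no atoms. It therefore differs from every $Y'_j$ almost surely. ∎

## 3 Proofs: Before the window

### 3.1 Young components

We first show that the $N$-young components follow the deterministic solution started at time $\log N$, up to a bounded delay.

**Proposition 3.1.** *For $\varepsilon>0$ and $\lambda\ge0$ there is $K$ such that the following holds for all large $N$, uniformly in $p$. Consider the $N$-young components, with origin $N_0=N$. With probability at least $1-\varepsilon$, for all $n$ with $0\le t\le T-1$,*
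$$-K\le Z\le1,\qquad Z_\lambda\ge-K,\qquad \hat k\le KN^{-1/2},\qquad \hat{\mathsf o}\le KN^{1/2}.$$

*Proof.* Let $N\ge K^2$. Stop at the first $n^*$ at which one of the three upper bounds fails or $t>T-1$. Before $n^*$, Lemma 2.3 applies with constants independent of $K$. By (2.1) and Lemma 2.1,
$$\sum_{n\ge N}q\psi/n\lesssim1,\qquad \sum_{n\ge N}\mathcal E'/n\lesssim N^{-1/2}, \tag{3.1}$$
where the sums are over $t\le T-1$.

At time $N$ we have $Z=Z_\lambda=\hat k=0$. The expected total weight is then $O(N)$, so $\mathbb E\hat{\mathsf o}_N\lesssim\sqrt N$. Before $n^*$,
$$\mathbf d\hat k\le3q\psi\hat k+O(\mathcal E'),\qquad \mathbf d\hat{\mathsf o}\le(q\psi+O(\mathcal E'))\hat{\mathsf o}.$$
By (3.1) and the maximal inequality for nonnegative supermartingales, the bounds on $\hat k$ and $\hat{\mathsf o}$ fail at $n^*$ with probability $O(1/K)$.

For $n\le n^*$ write
$$Z_n=\sum_{N\le j<n}\frac{q\psi\,Z_j^2}j-\Omega_n+\eta_n ,$$
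where $\Omega_n$ is the accumulated loss and subscripts now denote time. Lemma 2.3 and (3.1) give $\mathbb E\Omega_{n^*}\lesssim K^2$. They also give $\sup|\eta_n|\to0$ in probability as $N\to\infty$, uniformly in $p$. Dropping the sum, we obtain the lower bound on $Z$, with a larger constant. The same argument applies to $Z_\lambda$.

It remains to bound $Z$ from above. If $Z_j\le0$, then $q\psi|Z_j|\le q\bar y\lesssim1$, so $Z_j+q\psi Z_j^2/j\le0$ for large $N$. If $0<Z_j\le1$, then $Z_j^2\le Z_j$. Starting from the last time at which $Z$ was nonpositive, we get
$$Z_n^+\le2\sup|\eta|+\sum_{j<n}q\psi Z_j^+/j .$$
Gronwall's inequality gives $\sup_{n\le n^*}Z_n\lesssim\sup|\eta|$. Thus the bound $Z\le1$ fails at $n^*$ with probability tending to zero as $N\to\infty$. ∎

From now on a superscript $N$ indicates $N$-young components. Quantities without a superscript refer to all components. Note that
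$$0\le y-y^N\lesssim(\mathsf o^N)^2,\qquad k\le k^N+(\mathsf o^N)^3 .$$
Hence, for any $S\ge0$ and $\varepsilon>0$, there are $N\ge e^{S+2}$ and $K$ such that, with probability at least $1-\varepsilon$,
$$|y-\bar y(t)|+k^{2/3}+(\mathsf o^N)^2\le K\psi(t)\quad\text{for }N\le n\le e^{T+S+1},\ t=\log(n/N). \tag{3.2}$$

We also have $y^N(z_\lambda)\le y^N$. So Proposition 3.1 and Lemma 2.1(2) give
$$\sup_{|\log n-T|\le S+1}\big|q\,y^N(z_\lambda)-b_c\big|\to0\quad\text{in probability} \tag{3.3}$$
as $p\downarrow p_c$ and then $N\to\infty$. The same holds as $p\downarrow p_c$ with $N$ replaced by
$$M=\lceil T^6\rceil .$$
On the same range of $n$, $\sqrt q\,k^M\to0$ uniformly in probability, because $M^{-1/2}/q\to0$.

### 3.2 Masses and distances in the blobs

Couple all values of $p$ by independent uniform labels on the edges. Let $n_0=\lceil e^{T-S}\rceil$. For $v\le N$, the *blob* $B_v$ is the component of $\mathsf G_{n_0}(p)$ whose oldest vertex is $v$; it is empty if there is no such component. On the union of the blobs define
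$$\mu(\{u\})=\sqrt{q/n_0}\;w_{n_0}(u),\qquad x_v=\mu(B_v),\qquad \sigma_2=\sum_{v\le N}x_v^2 .$$

**Proposition 3.2.**

1. *The limits (1.2) and (1.3) exist almost surely. The families*
$$\sum_{v\le N}\xi_v^2-\log N,\qquad \sqrt N\sum_{v>N}\xi_v^3\qquad(N\ge1)$$
*are tight. In particular $\xi\in\ell^3\setminus\ell^2$ almost surely.*

2. *Let $p\downarrow p_c$, then $N\to\infty$, then $S\to\infty$. In probability, $Sx\to\xi$ in $\ell^3$, $\ S-1/\sigma_2\to\zeta$, and for every $\lambda>0$,*
$$\frac1{\sigma_2^2}\sum_{v\le N}\iint_{B_v^2}\big(1-e^{-\lambda d/L}\big)\,d\mu\,d\mu\to\lambda . \tag{3.4}$$

*Proof.* We use the origin $N_0=1$. A bounded time shift changes $\psi$ by a bounded factor and $\bar y$ by $O(\psi)$. So (3.2) shows that, for each fixed $N$,
$$\sup_{\log n\le T-1}\big(|Z|+|Z^N|+\hat k+\hat{\mathsf o}^N\big)$$
is tight, uniformly in $p$.

Fix a large $n'$. As $p\downarrow p_c$, we have $\mathsf G_{n'}(p)=\mathsf G_{n'}(p_c)$ with probability tending to one, and $z_\lambda\to1$. Thus the values of $Z_\lambda$ and $\hat{\mathsf o}^N$ at time $n'$ converge to the values of $Z$ and $\hat{\mathsf o}^N$ in the critical graph.

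After time $n'$, stop when $|Z_\lambda|$ or the sum displayed above exceeds a large constant. There is no loss when all components are counted. By Lemma 2.3, the accumulated drifts and variances of $Z_\lambda$ and $\hat{\mathsf o}^N$ up to time $n_0$ are at most a constant times
$$\sum_{n'\le n<n_0}\frac{q\psi+\mathcal E'}n\lesssim\bar D(\log n_0)-\bar D(\log n')+(n')^{-1/3}.$$
As $p\downarrow p_c$, the upper limit of this expression is $O(1/S+1/\log n')$. For $p=p_c$, the sum over all $n\ge n'$ is $O(1/\log n')$. So, with probability close to one, both processes hardly move after time $n'$ and are never stopped.

For $p=p_c$ this shows that $Z$ and all $\hat{\mathsf o}^N$ converge almost surely. The limit of $Z$ is (1.3), and the limit of $\hat{\mathsf o}^v-\hat{\mathsf o}^{v-1}$ is (1.2). It also shows that, at time $n_0$,
$$Z_\lambda\to\zeta,\qquad \hat{\mathsf o}^v-\hat{\mathsf o}^{v-1}\to\xi_v \tag{3.5}$$
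in probability, as $p\downarrow p_c$ and then $S\to\infty$. Note that the first limit does not depend on $\lambda$.

For $p=p_c$ and $t\to\infty$,
$$\frac{\psi(t-\log N)}{\psi(t)}\to1,\qquad \frac{\bar y(t)-\bar y(t-\log N)}{\psi(t)}\to\log N .$$
Split $y$ into its young and old parts and let $n\to\infty$ on the event of Proposition 3.1. This gives
$$\sum_{v\le N}\xi_v^2-\log N-\zeta\in[-1,K].$$
On the same event, Fatou's lemma gives $\sum_{v>N}\xi_v^3\le KN^{-1/2}$. This proves (1).

For (2), note that $x_v=\sqrt{q\psi(\log n_0)}\,(\hat{\mathsf o}^v-\hat{\mathsf o}^{v-1})$ and $q\psi(\log n_0)\to S^{-2}$. So $Sx_v\to\xi_v$ by (3.5). Proposition 3.1, applied with $N'$ in place of $N$, gives with probability at least $1-\varepsilon$
$$\sum_{v>N'}(Sx_v)^3\le\frac{K+o(1)}{\sqrt{N'}}\Big(\frac S{S+\log N'}\Big)^3 .$$
Hence the convergence holds in $\ell^3$.

Finally put $A_\lambda=\sum_{v\le N}\iint_{B_v^2}z_\lambda^d\,d\mu\,d\mu$. As $p\downarrow p_c$,
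$$A_\lambda=qy(z_\lambda)-qy^N(z_\lambda)+o(1),\qquad qy(z_\lambda)=b_c+\frac1{S+\lambda}+\frac{Z_\lambda}{(S+\lambda)^2}+o(1).$$
By (3.3) and (3.5), in the iterated limit,
$$S^2\Big(A_\lambda-\frac1{S+\lambda}\Big)\to\zeta .$$
Since $A_0=\sigma_2$, we obtain $S-1/\sigma_2\to\zeta$ and $(A_0-A_\lambda)/\sigma_2^2\to\lambda$. By Lemma 2.1(3) and concavity, $1-z_\lambda^d=(1+o(1))(1-e^{-\lambda d/L})$ uniformly in $d$. This proves (3.4). ∎

### 3.3 From weights to numbers of vertices

Put $x_C=\sqrt{q/n}\,W(C)$ and
$$\kappa=\frac{p(b+\frac12)+q\beta}{\frac14+\omega^2},\qquad \kappa_*=\lim_{p\downarrow p_c}\frac\kappa{\sqrt q}\in(0,\infty).$$
If $\gamma=\frac12$, then $\kappa_*=2/\sqrt\vartheta$.

**Lemma 3.3.** *As $p\downarrow p_c$, in probability and uniformly for $|\log n-T|\le S+1$,*
$$\max_C\Big|\frac{|C|}{\sqrt n}-\kappa_*x_C\Big|\to0,\qquad \frac{\rho^M(|\cdot|)}{\sqrt q}\to\frac{\kappa_*}2 .$$

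*Proof.* Let $U=|\cdot|-\kappa W$, $u_C=U(C)/\sqrt n$ and $\phi=\rho(U)/\sqrt q$. By Lemma 2.2(b), the constant term in $\mathbf d\rho(U)-(D-\frac12)\rho(U)$ is
$$c_U(b+\tfrac12)+q(\beta-\kappa a),$$
which vanishes by the choice of $\kappa$. Hence Lemma 2.2(b) and (c) give
$$\mathbf d\phi=(D-\tfrac12)\phi-\sum x_C^3u_C+O(\mathcal E),\qquad \mathbf v\phi\lesssim\sum x_C^3\sum x_Cu_C^2+\mathcal E,$$
$$\mathbf d\sum x_Cu_C^2\le(D-1)\sum x_Cu_C^2+2\phi\sum x_C^2u_C+O(\mathcal E).$$

Put $V=\phi^2+\sum x_Cu_C^2$ and $\chi=\sum x_C^3$. As long as (3.2) holds, $V\lesssim T^{c_0}$, and the Cauchy–Schwarz inequality gives
$$\mathbf dV\le\big(-1+O(|D|+\chi^{1/2}+\chi)\big)V+O(n^{-1/2}T^{c_0}).$$
By (3.2) and Lemma 2.1, the coefficient of $V$ is bounded. It is at most $-\frac12$ for $T/2\le\log n\le T-S'$, if $S'$ is a large constant and $p$ is close to $p_c$.

Set $V$ to zero once (3.2) fails. Its expectation at time $e^{T-S'}$ is then $O(e^{-T/4}T^{c_0})$. The remaining range of $\log n$ is bounded, so the supermartingale maximal inequality applies there. Since $\varepsilon$ in (3.2) is arbitrary, $V\le e^{-T/5}$ throughout $|\log n-T|\le S+1$ with probability tending to one.

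The first claim follows from $|u_C|^3\lesssim x_Cu_C^2/\sqrt q\lesssim TV$. This bound also shows that the at most $M$ components that are $M$-old contribute $o(1)$ to $\phi$. Hence $\rho^M(U)/\sqrt q\to0$. Finally,
$$\rho^M(|\cdot|)=\rho^M(U)+\kappa(D^M+\tfrac12),$$
and $D^M\to0$ by (3.3). ∎

## 4 Proofs: Inside the window

### 4.1 Gluing blobs

Let $(B_v,d_v)$ be finitely many finite metric spaces. Let $\mu$ be a measure on their disjoint union, and put $x_v=\mu(B_v)$. Take a Poisson process of unordered pairs of points, called *links*, whose intensity is the image of $\frac s2\mu\otimes\mu$. Let $\Gamma$ be the space obtained by identifying the two points of each link.

**Proposition 4.1.** *Suppose that, along a sequence, $x$ satisfies the assumptions of Theorem 2.4, $s-1/\sigma_2\to h$, and*
$$\frac1{\sigma_2^2}\sum_v\iint_{B_v^2}(1-e^{-\lambda d_v})\,d\mu\,d\mu\to\lambda\qquad\text{for all }\lambda\in\mathbb N.$$
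*Then the ordered component masses of $\Gamma$ converge in distribution in $\ell^2$ to $X(c,h)$. The components, with normalised measures, converge in distribution to $\mathcal M(c,h)$.*

*Proof.* Put $s'=1/\sigma_2+h$ and $s^+=\max(s,s')$. Realise the link processes for all parameters as an increasing family. Contracting the blobs gives a multigraph. At parameter $s'$, its underlying simple graph is $\mathcal G(x,s')$.

*Step 1: Masses.* Suppose the squared component masses sum to at most $K$. By counting paths, raising the parameter by $\varepsilon<1/K$ increases their expected sum by at most $\varepsilon K^2/(1-\varepsilon K)$. So Theorem 2.4 and Lemma 2.5 apply to the parameters $s$ and $s'$. The masses converge, and the two $i$th components agree up to mass $o(1)$.

*Step 2: Cycles.* The surplus of a component of the multigraph is its number of edges, minus its number of vertices, plus one. Let $\Sigma$ be the sum over components of mass times surplus.

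The surplus is at most the number of cycles. At parameter $s_0=\min(s,1/\sigma_2-1)$, counting paths that end on a cycle gives
$$\mathbb E\Sigma\le\frac{s_0\sigma_3}{(1-s_0\sigma_2)^2}\le\frac{\sigma_3}{\sigma_2^3}=O(1).$$
On the bounded interval from $s_0$ to $s$, the drift of $\Sigma$ is at most $\|X\|_2^2\,\Sigma+\|X\|_2^3$, where $X$ is the current vector of masses. Its norm increases with the parameter and is tight at $s$. Therefore $\Sigma$ is tight at $s$, and so is the surplus of the $i$th component.

*Step 3: Chains.* A *chain* from $u$ to $u'$ consists of $\ell$ distinct blobs, the first containing $u$ and the last $u'$, and of $\ell-1$ links joining consecutive blobs. In each blob it has an entrance and an exit point. We call their distance a *crossing*.

Let $Y_1,Y_2,\dots$ be independent, with the law of $d_v$ under $\sigma_2^{-1}\sum_v\mu|_{B_v}^{\otimes2}$. Consider the chains of $\ell$ blobs at parameter $s^+$ whose vector of crossings lies in a set $E$. By the Mecke formula, their expected number, integrated over $(u,u')$ with respect to $\mu\otimes\mu$, is at most
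$$\sigma_2(s^+\sigma_2)^{\ell-1}\,\mathbb P\big((Y_1,\dots,Y_\ell)\in E\big). \tag{4.1}$$
Eventually $s^+\sigma_2\le1+(|h|+1)\sigma_2$. By assumption,
$$\mathbb Ee^{-\lambda Y_1}=1-(\lambda+o(1))\sigma_2 . \tag{4.2}$$
The cases $\lambda=1,2$ give $\mathbb E(1-e^{-Y_1})^2=o(\sigma_2)$. Hence (4.2) remains true if $Y_1$ is truncated at any fixed positive level.

Fix $\varepsilon>0$, $K\ge1$ and $A<A'-1$. The *length* of a chain is the sum of its crossings. Its *truncated length* is the sum of its crossings, each truncated at $\varepsilon/K$. Call a chain *exceptional* in the following cases:

1. $\ell\le A'/\sigma_2$, and its length or truncated length differs from $(\ell-1)\sigma_2$ by more than $\varepsilon$;
2. $\ell\le A'/\sigma_2$, and it uses a link present for only one of $s$ and $s'$;
3. $\ell>A'/\sigma_2$, and its truncated length is at most $A$.

We sum (4.1) over $\ell$. In case 1, (4.2) with $\lambda=1,2$ shows that $e^{-(Y_1+\dots+Y_\ell)}$ has mean $e^{-\ell\sigma_2}+o(1)$ and variance $o(1)$, uniformly in $\ell$. The same holds after truncation, so the sum is $o(1)$. Case 2 concerns a fraction at most $\ell|s-s'|/s^+=o(1)$ of the chains, and also contributes $o(1)$.

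In case 3, take an integer $\lambda\ge|h|+3$. The probability in (4.1) is eventually at most $e^{\lambda A}(1-(\lambda-1)\sigma_2)^\ell$. So the sum is $O(e^{\lambda A-A'})$.

*Step 4: Distances.* Sample $u,u'$ from the $i$th component of $\Gamma$. Let $\mathfrak d$ be $\sigma_2$ times the distance of their blobs in $\mathcal G(x,s')$. Choose $A$ and $K$ large, and then $A'$ large. With probability close to one, $\mathfrak d\le A$, the surplus is at most $K$, and no exceptional chain joins $u$ to $u'$.

On this event a shortest path in $\mathcal G(x,s')$ gives $d_\Gamma(u,u')\le\mathfrak d+\varepsilon$. Conversely, take a shortest path in $\Gamma$ that uses no link twice, and erase its loops at the level of blobs. This produces a chain. The erased loops use disjoint sets of links, so at most $K$ crossings are affected. Hence $d_\Gamma(u,u')$ is at least the truncated length of the chain minus $\varepsilon$, which is at least $\mathfrak d-2\varepsilon$.

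Thus $d_\Gamma(u,u')-\mathfrak d\to0$ in probability. Theorem 2.4 completes the proof. ∎

### 4.2 Coupling the network with glued blobs

Let $n_1$ be the final time, so that $\log n_1-T\to t$. Fix $S>|t|+1$ and $N$. Let $\Gamma$ be built from the blobs of Section 3.2, with metric $d/L$, measure $\mu$ and parameter $s=\log(n_1/n_0)$.

We define growing subgraphs $\mathsf B_n\subset\mathsf G_n(p)$, together with a projection $\pi$ onto the blobs and a depth function. Initially $\mathsf B_{n_0}$ is the union of the blobs, $\pi$ is the identity, and all depths are zero. Suppose that $n+1$ has a retained edge into $\mathsf B_n$. Choose one, with endpoint $u$, and proceed as follows.

- Add the vertex $n+1$, the $M$-young components adjacent to it, and all its retained edges into these components and into $\mathsf B_n$.
- For each added vertex $v$, put $\pi(v)=\pi(u)$ and $\mathrm{dep}(v)=\mathrm{dep}(u)+1+d(n+1,v)$.
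- If there are exactly two retained edges into $\mathsf B_n$, with endpoints $u$ and $u'$, record the link $\{\pi(u),\pi(u')\}$.

The components of $\mathsf B_n$ are called *blocks*. Define measures on the blobs by
$$\mu_n(A)=\sqrt{q/n}\;W(\pi^{-1}A),\qquad \nu_n(A)=n^{-1/2}\,|\pi^{-1}A\setminus\mathsf B_{n_0}| .$$
These measures, and $\mu$, are applied to a block by applying them to its blobs. Finally fix $\Lambda>0$. Given the graph, choose *marks* by a Poisson process on $\mathsf B_{n_1}\setminus\mathsf B_{n_0}$ with intensity $\Lambda/\sqrt{n_1}$ per vertex.

**Proposition 4.2.** *Let $p\downarrow p_c$ and then $N\to\infty$. Put $\kappa_s=\kappa_*(1-e^{-s/2})$. There is a coupling under which the following hold with probability tending to one.*

1. *The recorded links are the links of $\Gamma$. The projected marks agree with a Poisson process of intensity $\Lambda\kappa_s\mu$ that is, given the blobs, independent of the links of $\Gamma$.*
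2. *We have $\sum_{v\le N}\big(|\mu_{n_1}(B_v)-x_v|+|\nu_{n_1}(B_v)-\kappa_sx_v|\big)=o(1)$.*
3. *At time $n_1$, $\ \sum_{C\ M\text{-old}}x_C^2-\sum_{\text{blocks }\mathfrak b}\mu_{n_1}(\mathfrak b)^2=o(1)$.*
4. *All marks $v,v'$ in a common block satisfy $d(v,v')/L=d_\Gamma(\pi v,\pi v')+o(1)$.*

*Proof. Step 1: Stopping.* Let $n^*\ge n_0$ be the first time at which one of the following conditions fails:
$$|D|+\sum_Cx_C^3\le K, \tag{4.3}$$
$$|D^M|+q\big(y^M-y^M(z_1)\big)+\sqrt q\,k^M+\Big|\frac{\rho^M(|\cdot|)}{\sqrt q}-\frac{\kappa_*}2\Big|\le\eta . \tag{4.4}$$
By (3.2), condition (4.3) holds up to $n_1$ with probability at least $1-\varepsilon$, for a constant $K$ that does not depend on $N$. By Section 3.1 and Lemma 3.3, (4.4) holds up to $n_1$ with probability tending to one, for a suitable $\eta=\eta(p)\to0$.

In this proof $o(1)$ refers to $p\downarrow p_c$ with $S,N,K,\Lambda$ fixed, and $\|\cdot\|$ is the total variation norm. Before $n^*$ we have $\mathcal E\lesssim n^{-1/2}T^{c_0}$. We also have $\|\mu_n\|=O(1)$, because $\mathsf B_n$ lies in at most $N$ components.

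*Step 2: The measures are almost martingales.* Apply Lemma 2.2(d) to the $M$-young components, with $A'=\mathsf B_n$ and with $A$ any preimage under $\pi$. Before $n^*$ this gives, in total variation,
$$\mathbf d\mu_n=o(1),\qquad \mathbf d\nu_n=-\tfrac12\nu_n+\tfrac12\kappa_*\mu_n+o(1).$$
Put $s_n=\log(n_1/n)$ and
$$\hat\nu_n=e^{-s_n/2}\nu_n+\kappa_*(1-e^{-s_n/2})\mu_n .$$
Then $\hat\nu_{n_0}=\kappa_s\mu$ and $\hat\nu_{n_1}=\nu_{n_1}$. Using also the second moment bound in Lemma 2.2(d), we obtain
$$\|\mathbf d\mu_n\|+\|\mathbf d\hat\nu_n\|+n\,\mathbb E_n\big(\|\Delta\mu\|^2+\|\Delta\hat\nu\|^2\big)=o(1). \tag{4.5}$$
By Doob's inequality, with probability tending to one, all $\mu_n(B_v)$ and $\hat\nu_n(B_v)$ stay within $o(1)$ of their initial values up to and including time $n^*\wedge n_1$. This gives (2). From now on we include this property among the conditions defining $n^*$.

*Step 3: The links are Poisson.* Before $n^*$, three or more retained edges go into $\mathsf B_n$ with conditional probability $O(n^{-3/2})$, by (A.1). So we may assume that this never happens.

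Again by (A.1), the conditional intensity of a new link is the image of $\frac1{2n}\mu_n\otimes\mu_n$, up to a total variation error of order
$$n^{-3/2}+\frac q{n^2}\sum_{u\in\mathsf B_n}w_n(u)^2\lesssim n^{-3/2}+\frac1n\max_u\sqrt{q/n}\,w_n(u).$$
By (A.1), the mean of $w(w+\gamma_0)(w+2\gamma_0)$ for a fixed vertex grows by a factor $1+3\gamma/n+O(n^{-2})$ per step. Thus $\mathbb Ew_n(v)^3\lesssim(n/v)^{3\gamma}$. Since either $\gamma<\frac12$ or $q\to0$, the error has expectation $o(1/n)$.

Let $F$ be an $\mathcal F_{n_0}$-measurable function of a configuration of links and points, with $|F|\le1$. For an intensity $\mathcal I$ on links and points, let $f_n(\mathcal I)$ be the mean of $F$ at the links recorded up to time $n$ together with an independent Poisson process of intensity $\mathcal I$. The derivative $\partial_ef_n$ is the mean effect of adding the element $e$. So the first and second partial derivatives are bounded by $2$ and $4$.

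Let $\mathcal I_n$ be $\frac{s_n}2\mu_n\otimes\mu_n$ on links and $\Lambda\hat\nu_n$ on points. We estimate the conditional mean increment of $f_n(\mathcal I_n)$.

- A new link contributes $\frac1{2n}\int\partial_ef_n\,d\mu_n^{\otimes2}$, up to the error above.
- The change of $\mathcal I_n$ contributes the negative of this, up to $o(1/n)$. This follows from (4.5) and Taylor's formula, whose remainder is $O(\|\Delta\mathcal I\|^2\wedge\|\Delta\mathcal I\|)$.
- The cross term is $O(\mathbb E_n[\mathbf 1\{\text{link}\}(1\wedge\|\Delta\mathcal I\|)])$. This is $o(1/n)$ by the Cauchy–Schwarz inequality.

Summing over $n$ gives
$$|\mathbb Ef_{n_1}(\mathcal I_{n_1})-\mathbb Ef_{n_0}(\mathcal I_{n_0})|\le2\,\mathbb P(n^*\le n_1)+o(1),$$
uniformly in $F$. This bounds the total variation distance between the two laws in (1), jointly with $\mathcal F_{n_0}$. Since $\varepsilon$ is arbitrary, (1) follows.

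*Step 4: The blocks fill the components.* Put $P_n=\sum_{\mathfrak b}\mu(\mathfrak b)^2$, the sum being over the blocks at time $n$, and put $\Theta_n=D-P_n$. Before $n^*$,
$$\Theta_n=\sum_{C\ M\text{-old}}x_C^2-\sum_{\mathfrak b}\mu_n(\mathfrak b)^2+o(1)\ge-o(1). \tag{4.6}$$
By Lemma 2.2(a) and the link probabilities,
$$\mathbf dD=D^2-\sum_Cx_C^4+o(1),\qquad \mathbf dP\ge P^2-\sum_{\mathfrak b}\mu_n(\mathfrak b)^4-o(1).$$
Blocks are disjoint subsets of components, so $\sum x_C^4\ge\sum\mu_n(\mathfrak b)^4$. Hence
$$\mathbf d\Theta\le(2K+1)|\Theta|+o(1).$$

On $\{n^*>n_0\}$, the value $\Theta_{n^*}$ is bounded below. It is at least $-o(1)$ unless a condition other than (4.3) fails at $n^*$, which has probability $o(1)$. Gronwall's inequality therefore gives, for $n\le n_1$,
$$\mathbb E\big[|\Theta_n|;\,n<n^*\big]\le C_{K,S}\,\mathbb E\big[|\Theta_{n_0}|;\,n_0<n^*\big]+o(1), \tag{4.7}$$
where $C_{K,S}$ does not depend on $N$.

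On $\{n_0<n^*\}$ we have $|\Theta_{n_0}|\le K+1$ and $\Theta_{n_0}=D^N+o(1)$. By (3.3), the right side of (4.7) vanishes as $p\downarrow p_c$ and then $N\to\infty$. This proves (3).

*Step 5: There are no shortcuts.* Call a step *bad* if the new vertex has two retained edges into one $M$-old component, and their endpoints do not lie in a common block. By (A.1) and (4.6), a step before $n^*$ is bad with conditional probability $O(|\Theta_n|+o(1))/n$. By (4.7), we may assume that no step is bad.

We claim that every cycle of $\mathsf G_n(p)$ that contains an edge of $\mathsf B_n$ then lies in $\mathsf B_n$. The claim implies that every simple path between two vertices of a block stays in that block. Indeed, an excursion from the block could be closed to a cycle inside the block.

The claim holds at time $n_0$, and we proceed by induction. Existing cycles cause no problem, because $M$-young components are added whole. A new cycle uses two edges from $n+1$ into one component $C$.

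- If $C$ is $M$-young, then all edges of the cycle are added to $\mathsf B_n$, or none is.
- If $C$ is $M$-old, both edges end in the same block and are added. The rest of the cycle lies in that block by induction.

Thus distances within a block are the same in $\mathsf B_{n_1}$ as in $\mathsf G_{n_1}(p)$.

*Step 6: Depths are negligible.* Put $z=z_1$ and
$$g_n=\sqrt{q/n}\sum_{v\in\mathsf B_n}w_n(v)(1-z^{\mathrm{dep}(v)}),\qquad \tilde g_n=n^{-1/2}\sum_{v\in\mathsf B_n}(1-z^{\mathrm{dep}(v)}).$$
Suppose a vertex $v$ of a young component is added through edges from $n+1$ to $u\in\mathsf B_n$ and to $u'$ in that component. Then
$$1-z^{\mathrm{dep}(v)}\le(1-z^{\mathrm{dep}(u)})+2(1-z)+(1-z^{d(u',v)}).$$
Sum over $u,u',v$ and use (A.1). Writing $m^M=\langle|\cdot|\rangle^M$, we obtain the upper bounds
$$\mathbf dg\lesssim(1+qy^M)(g+1-z)+q\big(y^M-y^M(z)\big),$$
$$\mathbf d\tilde g\lesssim(1+pm^M)(g+1-z)+p\min\{m^M,\ y^M-y^M(z)\}.$$

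By (4.4), $qy^M$ and $pm^M$ are bounded, and the last term in the first line is $o(1)$. The last term in the second line is also $o(1)$. For $\gamma<\frac12$ this holds because $p\asymp q$. For $\gamma=\frac12$ it holds because $\sqrt q\,m^M\to\kappa_*/2-\vartheta^{-1/2}=0$.

Both processes start at zero. By Gronwall's inequality, their stopped expectations are $o(1)$. The expected sum of $1-z^{\mathrm{dep}}$ over all marks, and over the endpoints $u,u'$ of all steps that record a link, is therefore $o(1)$ on $\{n^*>n_1\}$. The number of these vertices is tight. By Lemma 2.1(3), their depths sum to $o(L)$ in probability.

Finally, $\pi$ maps each edge of $\mathsf B_{n_1}$ to an edge of a blob, a point, or a link. Together with Step 5, this gives $L\,d_\Gamma(\pi v,\pi v')\le d(v,v')$. Conversely, a shortest path in $\Gamma$ lifts to a path from $v$ to $v'$. The additional length is at most the sum of the depths just considered, plus two for each link. This proves (4). ∎

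### 4.3 Proof of Theorem 1.1

By a diagonal argument, choose $S\to\infty$ and $N\to\infty$, depending on $p=p_n$, so that Propositions 3.2(2) and 4.2 hold for all $\lambda,\Lambda\in\mathbb N$. Since $s=S+t+o(1)$, we have in probability
$$\sigma_2\to0,\qquad x^\downarrow/\sigma_2\to\xi^\downarrow\ \text{ in }\ell^3,\qquad s-1/\sigma_2\to t+\zeta,$$
together with (3.4). Every subsequence has a further subsequence along which these limits hold almost surely. Apply Proposition 4.1 conditionally on the blobs. The components of $\Gamma$ then converge to $\mathcal M(\xi^\downarrow,t+\zeta)$, and their masses converge to $X(\xi^\downarrow,t+\zeta)$.

By Proposition 4.2(1), the blocks correspond to the components of $\Gamma$. By parts (2) and (3), Lemma 2.5 applies with the blocks as fine sets and the $M$-old components as coarse sets. The $M$-young components satisfy $\max x_C\to0$, since $q^{3/2}k^M\to0$.

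Now use Lemma 3.3, and recall that the limiting masses are distinct. With probability tending to one, the $i$th block lies in $\mathsf C_{n,i}$. Since $\kappa_s\to\kappa_*$, its vertices outside the blobs make up a fraction $1-o(1)$ of $\mathsf C_{n,i}$.

For large $\Lambda$, each of the first few blocks contains any prescribed number of marks, with probability close to one. In random order, these marks are asymptotically independent uniform samples from $\mathsf C_{n,i}$. Their projections agree with independent samples from the $i$th component of $\Gamma$. By Proposition 4.2(4), the two families of distances differ by $o(1)$. Since $L\sim L_n$, the theorem follows. ∎

## 5 Proofs of non-compactness and of the Barabási–Albert case

*Proof of Theorem 1.2.* We recall the construction of the inhomogeneous continuum random tree with parameter $\theta$, where $\|\theta\|_2=1$ [AP00]. For each $j$ take a Poisson process of rate $\theta_j$ on the half-line. Its first point $J_j$ is a joinpoint, and its later points are cutpoints. Cut the half-line at all cutpoints, and glue the left end of each segment to the corresponding joinpoint. The right ends of the segments are distributed as a sequence of samples from the mass measure. In particular, they lie in its support.

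Given the joinpoints, the cutpoints form a Poisson process with the increasing rate
$$f(l)=\sum_j\theta_j\mathbf 1\{J_j\le l\}.$$
In our case $\theta$ is proportional to the vector of those $\xi_v$ whose clocks $E_v$ ring during one excursion. For fixed $s$ and $N=\lceil l^2\rceil$,
$$\mathbb E\Big[\sum_{v:\,E_v\le s}\xi_v\min(1,l\xi_v)\,\Big|\,\xi\Big]\le s\Big(\sum_{v\le N}\xi_v^2+l\sum_{v>N}\xi_v^3\Big).$$
Moreover $\mathbb E[f(l)\mid\theta]\le\sum_j\theta_j\min(1,l\theta_j)$. By Proposition 3.2(1), $f(l)/\log l$ is therefore tight as $l\to\infty$.

Choose $K$ such that $\mathbb P(f(l)\le K\log l)\ge1-\varepsilon$ for all large $l$. On this event, disjoint intervals of length $1/(2K)$ in $[l/2,l]$ are conditionally independent, and each is free of cutpoints with probability at least $l^{-1/2}$. Thus, for every large $l$, some such interval is free of cutpoints with probability at least $1-2\varepsilon$. With at least the same probability, this happens for infinitely many integers $l$.

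There are then infinitely many segments of length at least $1/(2K)$. Their right ends are at mutual distance at least $1/(2K)$. Since $\varepsilon$ is arbitrary, the support is almost surely not totally bounded. This is in line with the general compactness criterion of Blanc-Renaudie [BR23].

The property survives an absolutely continuous change of law and a rescaling. It also survives finitely many identifications. Indeed, these can reduce a distance to below $\varepsilon'$ only for points within $\varepsilon'$ of an identified point. This proves the first assertion.

Suppose a subsequence converged in distribution in the Gromov–Hausdorff topology. Together with the uniform probability measures, it would be tight in the Gromov–Hausdorff–Prokhorov topology. The Gromov-weak limit would then have compact support, a contradiction. ∎

*Proof of Corollary 1.3.* Here $\gamma=\frac12$, $\beta=m/2$, $a=m(m+1)/4$ and $w_n=\deg_n/2$. The polynomial $\Psi_1(y)=\frac{m-1}my^2+my+a$ has discriminant $1$, so
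$$T(1)=\log\frac{m+1}{m-1}.$$
Since $p_c=b_c=0$, all components of $\mathsf G_n(p_c)$ are single vertices. So (1.2) and (1.3) reduce to the stated formulas. ∎

## A Appendix: Proof of Lemma 2.2

All expectations are conditional on $\mathcal F_n$. Let $H_v$ be the number of edges from $n+1$ to $v$, and $R_v$ the number of them that are retained. Primes on $w$, $W$ and $U$ denote values after the weights have been updated. In all three models, $w\ge\beta$, the new vertex has weight $\beta$, and
$$w'(v)=(1+1/n)^{\gamma-\gamma_0}w(v)+\gamma_0H_v .$$
The Bernoulli, multinomial and Pólya moment formulas give, for $u\ne v$,
$$\begin{gathered}\mathbb EH_v=(1+O(\tfrac1n))\frac{w(v)}n,\qquad \mathbb EH_uH_v=(1+O(\tfrac1n))\,\vartheta\,\frac{w(u)w(v)}{n^2},\\ \mathbb E\prod_v(H_v)_{j_v}\lesssim\prod_v\Big(\frac{w(v)}n\Big)^{j_v}.\end{gathered} \tag{A.1}$$
Here $(H)_j$ is the falling factorial, and the total order $\sum j_v$ is bounded. For the $R_v$, each edge contributes a further factor $p$. By summation, the same estimates hold for disjoint sets in place of vertices.

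For disjoint nonempty sets indexed by $i$, expanding in falling factorials and using $W_i\ge\beta$ gives
$$\mathbb E\prod_i(W_i')^{e_i}R_i\lesssim\prod_i\frac{pW_i^{e_i+1}}n . \tag{A.2}$$
An extra factor $H_1-1$ multiplies this bound by $W_1/n$. An extra factor $R_1-1$ multiplies it by $pW_1/n$. With $p=1$, (A.2) applies to $H$ in place of $R$.

Suppose that $J_C$ vanishes unless $R_C\ge1$, and that $|J_C|\lesssim(W_C')^e$. Suppose also that $J_C=F(u)+O(W_C^e/n)$ when $H_C=R_C=1$ and the edge ends at $u$. Here $F$ is $\mathcal F_n$-measurable and $|F|\lesssim W_C^e$ on $C$. Then
$$\Big|J_C-\sum_{u\in C}R_uF(u)\Big|\lesssim(W_C')^eR_C\,(H_C-1+1/n).$$
Put $\bar F_C=\frac1n\sum_{u\in C}w(u)F(u)$. By (A.1) and (A.2), for two such variables and $C\ne\tilde C$,
$$\begin{aligned}\mathbb EJ_C&=p\bar F_C+O(W_C^{e+2}/n^2),\\ \mathbb EJ_C\tilde J_{\tilde C}&=q\bar F_C\bar{\tilde F}_{\tilde C}+O\big(W_C^{e+1}W_{\tilde C}^{\tilde e+1}(W_C+W_{\tilde C})/n^3\big).\end{aligned} \tag{A.3}$$

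Write $\Xi=1+y+k$ and $I_C=\mathbf 1\{R_C\ge1\}$. We have $\sum W_C\lesssim\sum W_C^2\le ny$, and $\sum W_C^j\le n^{j/2}k^{j/3}$ for $j\ge3$. For $e=\tilde e=1$, the errors in (A.3) therefore sum to $O(\mathcal E)$.

We carry out a step in two stages. First the weights are updated. Then the new vertex is inserted with its retained edges to young components.

**Drift in (a).** For $u\in C$ put $F(u)=\sum_{v\in C}w(v)z^{d(u,v)}+\gamma_0$, so that $y(z)=\sum_C\bar F_C$. By (A.1), the first stage increases $ny(z)$ on average by $2\gamma y(z)+O(\Xi/n)$.

Let $J_C=I_C\sum_{v\in C}w'(v)z^{d(n+1,v)}$. It satisfies the conditions for (A.3), with $e=1$ and the function $zF$. The second stage increases $ny(z)$ by
$$a+2\beta\sum_CJ_C+\sum_{C\ne\tilde C}J_CJ_{\tilde C}+\sum_CO_+\big((W_C')^2\mathbf 1\{R_C\ge2\}\big). \tag{A.4}$$
The last sum accounts for shortened distances within components. It has mean $O(q[W^4])$ and is absent if $z=1$. By (A.3), the other terms have mean
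$$a+2\beta pz\,y(z)+qz^2y(z)^2-qz^2\sum_C\bar F_C^2+O(\mathcal E).$$
Here $\sum\bar F_C^2\lesssim[W^4]$, and for $z=1$ this sum equals $[W^4]+O(\mathcal E)$. Changing the normalisation from $n$ to $n+1$ contributes $-y(z)+O(\mathcal E)$ to the drift. This gives both drift formulas.

**Drift in (b).** Let $u_0=\alpha+\alpha'\beta$. The first stage increases $n\langle U\rangle$ on average by $\gamma(\langle U\rangle+\alpha'y)+O(\Xi/n)$. The second stage increases it by
$$\alpha\beta+\alpha'a+\sum_C(\beta U_C'+u_0W_C')I_C+\sum_{C\ne\tilde C}U_C'W'_{\tilde C}I_CI_{\tilde C}. \tag{A.5}$$
By (A.3), this has mean
$$\alpha\beta+\alpha'a+p\beta\langle U\rangle+pu_0y+qy\langle U\rangle-q[W^3U]+O(\mathcal E).$$
Subtract $\langle U\rangle$ for the normalisation, and use $\gamma+p\beta+qy-1=D-\frac12$.

**Variances in (a) and (b).** The first stage, the normalisation, and the constant and linear terms in (A.4) and (A.5) are all $O(\Xi+\sum_CW_C'H_C)$. By (A.2), this has second moment $O(\sqrt n\,\Xi^2)$.

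Square the double sum in (A.5). Terms involving three or four distinct components contribute $O(\sqrt n\,\Xi^4)$. By the Cauchy–Schwarz inequality and (A.3), the other terms contribute at most
$$2\sum_{C\ne\tilde C}\mathbb E\,(U_C')^2(W'_{\tilde C})^2I_CI_{\tilde C}\lesssim nqk[WU^2]+\sqrt n\,\Xi^4 .$$
The double sum in (A.4) is bounded by the case $U=W$. The last sum in (A.4) has second moment $O(q\sum W_C^6/n^2+\Xi^4)=O(nqk^2+\Xi^4)$. Dividing by $n$ gives both variance bounds.

**Part (c).** Consider a product $U_1U_2U_3$ of additive functions. Up to $O(\Xi)$, the first stage increases its sum over components on average by $\frac{\gamma\alpha_1'}n\sum_CWU_2U_3$ plus the two symmetric terms.

Expand the product on the merged component. The terms with all three factors from one former component cancel against the removal of that component. The terms in which no component is repeated have mean $O(\Xi^3)$, by (A.2). By (A.3), the terms with $U_2,U_3$ from one component and $U_1$ from elsewhere have mean
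$$\big(p(\alpha_1+\alpha_1'\beta)+q\langle U_1\rangle\big)\frac1n\sum_CWU_2U_3-\frac q{n^2}\sum_CW^2U_1U_2U_3+O(\Xi^3).$$

For the product $WU^2$ the subtracted term is nonnegative, and so is the loss. Adding the three symmetric contributions and the normalisation, we get
$$\mathbf d[WU^2]\le(\rho(W)-\tfrac32)[WU^2]+2\rho(U)[W^2U]+O(\mathcal E).$$

**Part (d) and the loss.** Put $J_U=u_0+\sum_CU_C'I_C$, so that $\Delta U(A)=\alpha'(W_A'-W_A)+IJ_U$. The argument for (A.3), with the factor $R_A$ kept exact, gives
$$\mathbb E\big[\alpha'(W_A'-W_A)+R_AJ_U\big]=\frac{W_A}n\big(\rho(U)+O(\mathcal E)\big).$$
We have $0\le R_A-I\le R_A(R_{A'}-1)$. So replacing $R_A$ by $I$ subtracts $O_+(W_AW_{A'}\Xi/n^2)$. This proves the formula for the mean.

By (A.2),
$$\mathbb E[R_AJ_W^2]\lesssim\frac{pW_A}n\Big(\Xi^2+\frac pn\sum_CW_C^3\Big)\lesssim\mathsf o_A\mathcal E+q\,\mathsf o_Ak . \tag{A.6}$$
Also $\mathbb E(W_A'-W_A)^2\lesssim W_A/n+W_A^2/n^2$, and $J_{|\cdot|}\lesssim J_W$. This proves the second moment bound.

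Finally, let $A$ be the union of the old components. The loss of $y(z)$ is $O(R_AJ_W^2/n)$, so (A.6) gives the bound stated in (a). ∎
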